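\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\K{{\mathcal K}}
\newcommand\z{{\mathbf Z}}
\newcommand\cs{\mathbin{\#}}

\begin{document}

\title{Ropes, cubes and finite type invariants of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two knots in the $3$--sphere have the same invariants of type $k$ exactly when
they differ by a pure braid in the $(k+1)$st term of the lower central series,
and exactly when they are related by simple $C_{k+1}$--moves. We give a short
proof of this theorem of Goussarov, Habiro and Stanford. One induction turns
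braid commutators into $C_{k+1}$--moves. A second one, carried out in a group of
cubes of pure braids, shows at the same time that the equivalence classes of
knots form a group and that the class of a knot is an invariant of type $k$.
\end{abstract}

\maketitle

\section{Introduction}

Finite type invariants, or Vassiliev--Goussarov invariants, are defined by linear
relations among knots. Two knots are called $V_k$--equivalent if every invariant
of type $k$, with values in any abelian group, takes the same value on them.
Habiro \cite{H} described this relation by operations on the knots themselves.
The purpose of this paper is to give a simpler proof of his theorem.

\begin{theorem}\label{main}
Let $k\ge0$, and let $K$ and $K'$ be knots in $S^3$. The following are equivalent.
\begin{enumerate}
\item $K$ and $K'$ are $V_k$--equivalent.
\item For some $n$, the knot $K'$ is obtained from $K$ by inserting one element of
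$\gamma_{k+1}P_n$, the $(k+1)$st lower central series subgroup of the pure braid
group.
\item A finite sequence of simple $C_{k+1}$--moves and isotopies leads from $K$ to $K'$.
\item Every additive invariant of type $k$, with values in any abelian group,
takes the same value on $K$ and $K'$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.1]{H}, with the condition 4 added from
\cite[Theorem 6.18]{H}. (In the former the index of the moves is misprinted as
$k$; the latter has the correct index $k+1$.) Goussarov \cite{G1,G2} obtained a
similar result independently.

Habiro's proof uses twelve moves on claspers, the zip construction, groups of
string links and a doubly indexed refinement of the Vassiliev--Goussarov
filtration. Shorter arguments are known for parts of the theorem. Stanford
\cite{S} proved that 1, 2 and 4 are equivalent by a calculation with relators in
the group ring of the pure braid group. His method is streamlined in \cite{MS} and
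in \cite[Chapter 12]{CDM}, where the comparison with local moves is left as an
exercise. Taniyama and Yasuhara \cite{TY} proved that 1, 3 and 4 are equivalent,
using a calculus of band sums in place of claspers. Yasuhara \cite{Y} shortened
their proof by allowing all Brunnian local moves, but returning from these to
$C_{k+1}$--moves takes a further theorem \cite{H2,MY}.

The proof given here covers all four conditions and needs none of these calculi.
It rests on two observations.

First, a simple $C_m$--move is a crossing change between two bundles of strands,
which we call ropes. Commuting a braid with a standard generator amounts to
sliding the ends of a rope through that braid. This shortens the commutator by one
and raises the class of the rope by one, and 2$\Rightarrow$3 follows by induction.
Only one move is ever present at a time.

Second, Stanford's construction of inverse knots \cite[Theorem 1.41]{S} works in
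any group of families of pure braids that is stable under the shift of strands. We
apply it to the family of all resolutions of a singular knot. It then proves
4$\Rightarrow$2 with no further work, so that the calculation in the group ring
disappears.

Several ingredients are borrowed. The plan of showing that the class of a knot is
itself a finite type invariant is that of \cite{G1,H,S}. The closure map of
Section~\ref{ss:closure} is Stanford's, and Lemma~\ref{sum} is a closed form of
\cite[Propositions 1.25 and 1.37]{S}. Ropes are the iterated doubles of strings in
\cite{TY}, and their relation with claspers is known from \cite{H}.
Proposition~\ref{easy} is the usual argument with Brunnian families of crossing
changes, as in \cite{G1,O}. The idea of splitting off summands which depend on only
some of the double points is used, with labelled band sums, in \cite{TY,Y}. The
group of cubes is of the kind introduced by Host and Kra \cite{HK} in ergodic
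theory. What we believe to be new is the induction in Proposition~\ref{trade} and
the use of this group in Proposition~\ref{cube}. No result of \cite{H}, or of the
other proofs, is assumed.

In Section~2 we define ropes and compare them with tree claspers. In Section~3 we
prove 2$\Rightarrow$3. In Section~4 we prove 3$\Rightarrow$1 and 4$\Rightarrow$2,
which completes the proof of Theorem~\ref{main}. Section~5 contains an example and
some remarks.

\subsection{Preliminaries}

Knots are oriented and are considered up to isotopy, and embeddings of
$3$--manifolds preserve orientation. Let $\K$ be the commutative monoid of knots
under the connected sum $\#$. A singular knot with $m$ double points has
resolutions $K_\epsilon$ indexed by $\epsilon\in\{\pm1\}^m$. The sums
$\sum_\epsilon\epsilon_1\cdots\epsilon_mK_\epsilon$ generate a subgroup $J_m$ of
$\z\K$. A map from $\K$ to an abelian group is \emph{of type $k$} if its linear
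extension vanishes on $J_{k+1}$, and is \emph{additive} if it is a homomorphism of
monoids. Thus $K$ and $K'$ are $V_k$--equivalent if and only if $K-K'\in J_{k+1}$.

For a group $G$ we set $\gamma_1G=G$ and $\gamma_{r+1}G=[\gamma_rG,G]$. If a set $X$
generates $G$, then the commutators $[\dots[x_1,x_2],\dots,x_r]$ with $x_i\in X$
generate $\gamma_rG/\gamma_{r+1}G$.

Braids are read from bottom to top. To \emph{insert} $\beta\in P_n$ in $K$ is to
choose an embedded cylinder $D^2\times[0,1]$ which meets $K$ in the trivial
$n$--strand braid, with strands oriented in any way, and to replace this braid by
$\beta$. We quote two standard facts.

\begin{itemize}
\item[(A)] Every singular knot is the closure of a singular braid. This is
Alexander's theorem in the form given by Birman \cite{B}.
\item[(B)] Let $F$ be the kernel of the map $P_n\to P_{n-1}$ which deletes one
strand. Then $F\cap\gamma_rP_n=\gamma_rF$ for all $r\ge1$. This is the theorem of
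Falk and Randell \cite[Theorem 3.1]{FR}, which applies since the map splits and
$P_n$ acts trivially on $F/\gamma_2F$.
\end{itemize}

\section{Ropes and simple $C_m$--moves}

\subsection{Definition of ropes}

A \emph{tube} for a knot $K$ is an embedded cylinder $R=D^2\times[0,1]$ whose side
misses $K$ and in which $K$ is vertical near both ends. A \emph{girdle} of $R$ is a
circle $\partial D^2\times\{t\}$, with the zero framing. By stretching the two ends
we can \emph{concentrate} $R$ in any given short segment of itself. This is an
isotopy of $K$ after which the rest of $R$ contains only parallel strands.

The \emph{hook} in $D^2\times[0,1]$ consists of two arcs, lying in perpendicular
planes through the axis and interlocked like two links of a chain. One is an arch
with both ends on the bottom. The other is an inverted arch with both ends on the
top, which crosses the axis below the first. Passing one arc through the other
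\emph{opens} the hook: afterwards a horizontal disk separates them.

\begin{definition}
A tube $R$ is a \emph{rope of class $1$} if $K\cap R$ is its core. It is a
\emph{rope of class $a+b$} if $K\cap R$ lies in two disjoint ropes in $R$, of
classes $a$ and $b$, whose cores form the hook.

A \emph{rope move of degree $m$} passes a rope of class $a$ through a disjoint rope
of class $b$, where $a+b=m+1$. In other words, it band-sums the first rope with a
girdle of the second. We write $K\sim_mK'$ if $K$ and $K'$ are related by a finite
sequence of such moves and isotopies.
\end{definition}

A rope of class $a$ contains $a-1$ nested hooks. The inverse of a rope move is a
rope move of the same degree.

\subsection{Comparison with tree claspers}

This subsection serves only to identify rope moves with the moves of \cite{H},
whose definition we recall. A \emph{basic clasper} consists of two annuli, the
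\emph{leaves}, joined by a band, the \emph{edge}. Surgery on it means surgery on the
framed link obtained by clasping the two leaves along the edge. A \emph{simple tree
clasper of degree $m$} is an embedded thickened uni-trivalent tree with $m+1$
univalent vertices. The disk at each univalent vertex meets $K$ transversely once,
and nothing else meets $K$. Replace each of these disks by a collar of its
boundary. Replace each trivalent vertex, or \emph{node}, by three leaves forming the
usual diagram of the Borromean rings, with the edges attached to the outer arcs.
Every edge now belongs to a basic clasper, and surgery on all of them is a
\emph{simple $C_m$--move}.

\begin{proposition}\label{dictionary}
Two knots are related by a simple $C_m$--move if and only if they are related by a
rope move of degree $m$.
\end{proposition}

\begin{proof}
Suppose that one leaf of a basic clasper is a girdle of a tube $R$, and that the
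rest lies outside $R$. The first surgery curve then has framing zero and bounds a
disk which cuts across $R$ and meets the second curve once. Slide $R$ over the
second curve. The first becomes a zero-framed meridian of the second, and the pair
cancels. Hence
\begin{itemize}
\item[($*$)] the surgery band-sums $R$ with the other leaf, along the edge.
\end{itemize}

Consider tree claspers whose leaves at the univalent vertices are girdles of
disjoint ropes of total class $m+1$, and which otherwise avoid $K$ and the ropes.
Those in which every rope has class $1$ give the simple $C_m$--moves. Those with no
node give the rope moves of degree $m$, by ($*$). It therefore suffices to show that
a node adjacent to girdles of two ropes $R_1,R_2$ can be traded for a girdle of one
rope, made by hooking $R_1$ and $R_2$, and conversely.

Let $U$ be a ball neighbourhood of the node, these two edges and $R_1\cup R_2$, in
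which the two ropes are properly embedded. Call the rings at the node
$B_1,B_2,B_3$, where $B_3$ belongs to the third edge. We choose the numbering so
that in the diagram $B_1$ lies over $B_2$, $B_2$ over $B_3$, and $B_3$ over $B_1$.
By ($*$), surgery on the first two edges replaces $R_i$ by its band sum $R_i'$ with
$B_i$, for $i=1,2$. Now observe the following.
\begin{enumerate}
\item Since $B_1$ lies wholly over $B_2$, an isotopy of $U$ relative to
$\partial U$ retracts $R_1',R_2'$ to $R_1,R_2$. Thus $K$ is unchanged.
\item Let $V$ be the vertical cylinder on the planar disk bounded by $B_3$. The rope
$R_1'$ enters and leaves $V$ below $B_3$, and $R_2'$ does so above $B_3$. At their
only crossing in $V$, the rope $R_1'$ is on top. So they form a hook in $V$, with
girdle $B_3$. Outside $V$ the four ends of the ropes and the third edge run
monotonically outwards, so $V$ can be enlarged along them to $U$.
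\end{enumerate}
Hence the two surgeries leave us with the original knot, and with $B_3$ as a girdle
of a rope $U$ made by hooking $R_1$ and $R_2$. This is the required trade.
Conversely, any rope of class $>1$, with its two subropes as tubes and with its
girdle, is diffeomorphic to this $U$. So the trade can always be reversed.
\end{proof}

\section{Pure braid commutators and rope moves}

\begin{definition}
Let $p_1,\dots,p_n$ be interior points of a square $D$, and fix an index $j$. A
\emph{site of class $a$} for $K$ is an embedded cylinder $Z=D\times[0,1]$ in which
$K$ lies in thin vertical tubes over the $p_i$, the $j$th being a rope of class $a$
and the others ropes of class $1$. For $b\in P_n$, let $K(b)$ be the knot obtained
by making the tubes follow $b$, their horizontal cross-sections moving by
translations.
\end{definition}

\begin{proposition}\label{trade}
Let $Z$ be a site of class $a$ for $K$, and let $r\ge1$. Suppose that $b,b'\in P_n$
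are congruent modulo $\gamma_rP_n$ and become equal when the $j$th strand is
deleted. Then $K(b)\sim_{a+r-1}K(b')$.
\end{proposition}

\begin{proof}
We use induction on $r$, for all knots and sites at once, and write $\sim$ for
$\sim_{a+r-1}$. Moving the points $p_i$ only conjugates all braids by a fixed path,
so we may put them on a line parallel to the front edge of $D$. For $i\ne j$, let
$\alpha_i$ be the arc which runs from $p_j$ straight to the front edge, along that
edge, and straight back to $p_i$. Let $A_i$ be the full twist of the strands $i$ and
$j$ along $\alpha_i$. The $A_i$ generate the kernel $F$ of the deletion of the $j$th
strand. The set
\[
N=\{w\in P_n \mid K(b_1wb_2)\sim K(b_1b_2)\text{ for all }b_1,b_2\in P_n\}
\]
is a normal subgroup of $P_n$. By (B) we have $b^{-1}b'\in\gamma_rF$, so it suffices
to show that $\gamma_rF\subset N$.

Inserting $A_i$ passes the $j$th rope through a single strand, which is a rope move
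of degree $a$. This settles the case $r=1$. For $r\ge2$ we must show that each
$u\in\gamma_{r-1}F$ commutes with each $A_i$ modulo $N$. After absorbing $b_1$ and
$b_2$ into $K$ and shortening the site, this is the assertion
$K(A_iu)\sim K(uA_i)$.

\smallskip
\emph{Step 1: the generator is a rope.}
To insert $A_i$, take a horizontal band in the wall $W=\alpha_i\times[0,1]$, joining
the tubes $j$ and $i$. Push a finger out of each tube along the band, and hook the
two fingers together. Concentrate the $j$th rope in its finger. A neighbourhood $Y$
of the band is then a rope of class $a+1$, and outside $Y$ all the tubes consist of
parallel strands.

Draw $u$ in the middle third of $Z$, away from the front face. Both $K(A_iu)$ and
$K(uA_i)$ are made up of $u$ and $Y$. The two ends of $Y$ are attached below $u$ in
the first knot and above $u$ in the second. The middle of the band can be raised and
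lowered freely in $W$, in front of $u$. So it suffices to move the ends one at a
time. Let $K^-$ and $K^+$ be knots which differ only in that one end, on the $l$th
tube say, is attached below $u$ in $K^-$ and above $u$ in $K^+$. We must show that
$K^-\sim K^+$.

\smallskip
\emph{Step 2: the rope is a strand of a braid.}
In $K^+$, slide the point of attachment down the $l$th tube through $u$. The rope
$Y$ now leaves this tube below $u$ and rises alongside it, at a small constant
displacement towards the front. Above $u$ it continues as before.

In $K^-$, deform the band within $W$ as follows. It leaves the $l$th tube below $u$,
steps forward, rises in front of all the tubes, and steps back to its position in
$K^+$ above $u$. From there on it coincides with the band of $K^+$.

The two knots now differ only in the rising part of $Y$. In both, the cross-sections
of this part move by translations. The remainder of $Y$ lies above or below $u$, or
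along the front face of $Z$. Concentrate $Y$ in its rising part, and regard each of
the parallel strands of the old tubes as a rope of class $1$. We obtain a knot $L$
and a site of class $a+1$ for $L$, with $n'$ tubes say, such that
\[
K^-=L(f^-(u)),\qquad K^+=L(f^+(u)).
\]
Here the maps $f^\pm\colon P_n\to P_{n'}$ add the strand $Y$ in the two ways just
described and replace the $j$th strand by parallel copies. Both are homomorphisms,
so $f^\pm(u)\in\gamma_{r-1}P_{n'}$. The two braids become equal when $Y$ is deleted.
By induction, $K^-$ and $K^+$ are related by rope moves of degree
$(a+1)+(r-1)-1=a+r-1$.
\end{proof}

\begin{proof}[Proof of 2$\Rightarrow$3 of Theorem~\ref{main}]
Put $m=k+1$, and let $K'=K(\beta)$ with $\beta\in\gamma_mP_n$. Let $\beta_j$ be
obtained from $\beta$ by deleting the first $j$ strands and restoring them, unbraided,
on the left. Then $\beta_j\in\gamma_mP_n$, $\beta_0=\beta$ and $\beta_n=1$. The braids
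$\beta_{j-1}$ and $\beta_j$ become equal when the $j$th strand is deleted. So
Proposition~\ref{trade} with $a=1$ gives $K(\beta_{j-1})\sim_mK(\beta_j)$ for each
$j$. Hence $K\sim_mK'$, and Proposition~\ref{dictionary} gives the condition 3.
\end{proof}

\section{Vassiliev--Goussarov invariants}

Throughout this section $m=k+1$.

\subsection{Invariance under rope moves}

\begin{proposition}\label{easy}
If $K$ and $K'$ differ by a rope move of degree $m$, then $K-K'\in J_m$.
\end{proposition}

\begin{proof}
The two ropes contain $m-1$ hooks in all. Consider the $m$ operations which open one
of these hooks or perform the move. Each passes one rope through another, and we
perform it where both consist of parallel strands. The operations are then sequences
of crossing changes in $m$ disjoint balls. Let $S$ be the alternating sum of the
$2^m$ knots obtained by performing a subset of them. In each ball, the difference
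between the old and the new tangle telescopes into a signed sum of tangles with one
double point. Hence $S\in J_m$.

Call a tube \emph{broken} if, after an isotopy inside it, some cross-section misses
the knot. Passing a broken tube through another tube is an isotopy, since the gap can
be slid to the crossing. A rope in which at least one hook has been opened is broken.
This is clear if the outermost hook is open. Otherwise one of its two subropes is
broken by induction, so that opening the outermost hook is an isotopy.

Thus, once any hook is open, the move has no effect. The corresponding terms of $S$
cancel in pairs, and $S=\pm(K-K')$.
\end{proof}

\subsection{Knots modulo pure braid commutators}\label{ss:closure}

\begin{lemma}\label{relation}
The condition 2 of Theorem~\ref{main} is an equivalence relation on $\K$, and it is
compatible with connected sums.
\end{lemma}

\begin{proof}
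The relation is reflexive. It is symmetric, because $\beta^{-1}$ can be inserted just
above $\beta$. It is compatible with connected sums, because these can be formed
outside the cylinder.

For transitivity, let $K_1$ and $K_2$ be obtained from one knot $K$ by inserting
$\beta_1\in\gamma_mP_{n_1}$ and $\beta_2\in\gamma_mP_{n_2}$. An isotopy preserving
$K$ shrinks each cylinder to a thin neighbourhood of a horizontal arc through its
strands. By general position we may therefore take the cylinders to be disjoint. Join
their middle disks by a band which misses $K$ and matches the vertical directions.
Thickening the result gives one cylinder, containing the two old ones side by side.
In it, $K_2$ is obtained from $K_1$ by inserting $\beta_1^{-1}$ and $\beta_2$ side by
side, and this braid lies in $\gamma_mP_{n_1+n_2}$.
\end{proof}

Let $G$ be the quotient monoid, written additively, and let $\psi\colon\K\to G$ be
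the projection.

Let $P=\bigcup_nP_n$, and let $\phi\colon P\to P$ be the shift, induced by
$\sigma_i\mapsto\sigma_{i+1}$ on the Artin generators. Put
$\delta_n=\sigma_1\cdots\sigma_{n-1}$. For $g\in P_n$, let $s(g)\in\K$ be the closure
of $g\delta_n$. Passing from $n$ to $n+1$ is a stabilization, so we obtain a map
$s\colon P\to\K$. The knot $s(1)$ is trivial, and hence
\begin{equation}\label{zero}
\psi(s(h))=0\qquad\text{for }h\in\gamma_mP.
\end{equation}
A braid whose closure is a knot has a cyclic permutation, so it has a conjugate of the
form $g\delta_n$ with $g$ pure. Thus $s$ is surjective, by Alexander's theorem.

\begin{lemma}\label{sum}
Let $g\in P_N$ and $c\in P$, and put $u=c\,\phi(c)\cdots\phi^{N-1}(c)$. Then
\[
s(g)\cs s(c)=s(ugu^{-1}c).
\]
\end{lemma}

\begin{proof}
If $c\in P_M$, then
$g\,\phi^N(c)\,\delta_{N+M}=g\delta_N\cdot\phi^N(c)\,\sigma_N\,\phi^N(\delta_M)$.
The letter $\sigma_N$ occurs just once here, so the closure is a connected sum:
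$s(g\,\phi^N(c))=s(g)\cs s(c)$.

For large $n$ we have $\delta_nu=\phi(u)\delta_n$. Conjugating $x\delta_n$ by $u$
therefore shows that $s(x)=s(ux\,\phi(u)^{-1})$ for every $x\in P$. Take
$x=g\,\phi^N(c)$. Since $u\,\phi^N(c)=c\,\phi(u)$, we get
$ux\,\phi(u)^{-1}=ugu^{-1}c$.
\end{proof}

\subsection{Cubes of pure braids}

\begin{definition}
Consider the group of all maps $\{\pm1\}^m\to P$ under pointwise multiplication. Let
$X$ be the set of maps which depend on at most one coordinate, and let $\Gamma$ be the
subgroup generated by $X$. Its elements are called \emph{cubes}. A cube is
\emph{degenerate} if it is independent of at least one coordinate.
\end{definition}

The group $\Gamma$ is stable under $\phi$. A commutator of $r$ elements of $X$ depends
on at most $r$ coordinates, so it is degenerate if $r<m$. Equations involving $s$ of a
cube are meant to hold at every vertex $\epsilon\in\{\pm1\}^m$.

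\begin{proposition}\label{cube}
For every cube $g$ there are degenerate cubes $c_1,\dots,c_q$ and a cube
$h\in\gamma_m\Gamma$ such that
\[
s(g)\cs s(c_1)\cs\cdots\cs s(c_q)=s(h).
\]
\end{proposition}

\begin{proof}
We show by induction on $r\le m$ that such an equation holds with
$h\in\gamma_r\Gamma$. For $r=1$, take $q=0$ and $h=g$.

Let $h\in\gamma_r\Gamma$ with $r<m$. For any $c\in\gamma_r\Gamma$, apply
Lemma~\ref{sum} at all vertices with the same $N$. This gives $s(h)\cs s(c)=s(h')$,
where $h'=uhu^{-1}c$ and $u\in\Gamma$. In particular $h'\in\gamma_r\Gamma$ and
$h'\equiv hc$ modulo $\gamma_{r+1}\Gamma$. Now write $h^{-1}$, modulo
$\gamma_{r+1}\Gamma$, as a product of commutators of $r$ elements of $X$ and their
inverses. All the factors are degenerate. Taking them for $c$, one after another,
moves $h$ into $\gamma_{r+1}\Gamma$.
\end{proof}

\begin{theorem}\label{universal}
The monoid $G$ is an abelian group, and $\psi$ is an additive invariant of type $k$.
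\end{theorem}

\begin{proof}
By Proposition~\ref{cube} and \eqref{zero}, for every cube $g$ there are degenerate
cubes $c_i$ such that
\begin{equation}\label{key}
\psi(s(g(\epsilon)))+\sum_i\psi(s(c_i(\epsilon)))=0\qquad\text{for all }\epsilon.
\end{equation}
Taking $g$ constant, we see that every element of $G$ has an inverse.

Consider a singular knot with $m$ double points. By (A), its resolutions $K_\epsilon$
are the closures of braids
\[
b(\epsilon)=b_0\,\sigma_{i_1}^{\epsilon_1}\,b_1\cdots\sigma_{i_m}^{\epsilon_m}\,b_m
\]
on $n$ strands. These all have the same permutation, which after a conjugation is that
of $\delta_n$. Then $K_\epsilon=s(g(\epsilon))$ with
$g(\epsilon)=b(\epsilon)\delta_n^{-1}\in P_n$. Put
$d_j=b_0\sigma_{i_1}b_1\cdots\sigma_{i_{j-1}}b_{j-1}$. We have
\[
g(\epsilon)=\bigl(d_1\sigma_{i_1}^{\epsilon_1-1}d_1^{-1}\bigr)\cdots
\bigl(d_m\sigma_{i_m}^{\epsilon_m-1}d_m^{-1}\bigr)\,g(1,\dots,1).
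\]
Every factor is pure and depends on at most one coordinate, so $g$ is a cube. Multiply
\eqref{key} by $\epsilon_1\cdots\epsilon_m$ and sum over $\epsilon$. Each $c_i$ is
degenerate and so contributes zero. This leaves
$\sum_\epsilon\epsilon_1\cdots\epsilon_m\,\psi(K_\epsilon)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The implication 2$\Rightarrow$3 was proved in Section~3.
Propositions~\ref{dictionary} and \ref{easy} give 3$\Rightarrow$1, and
1$\Rightarrow$4 is trivial. If 4 holds, then $\psi(K)=\psi(K')$ by
Theorem~\ref{universal}, and this is the condition 2.
\end{proof}

\section{Examples and remarks}

\begin{example}
In the proof of Proposition~\ref{trade}, take $n=3$, $j=1$, $a=1$, $r=2$, $u=A_2$ and
$i=3$. The rope $Y$ has class $2$. Its end on the third strand slides through $u$ by
an isotopy. Sliding the other end through $u$ passes $Y$ once through the second
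strand. So inserting the Borromean braid $[A_2,A_3]$ is one simple $C_2$--move.
\end{example}

\begin{remark}
The proofs of Propositions~\ref{dictionary} and \ref{easy} remain valid if a rope of
class $1$ is allowed to contain any number of parallel strands. Hence the word
``simple'' may be dropped from the condition 3, as in \cite[Theorem 6.18]{H}. Also,
since 2 implies 4, every additive invariant of type $k$ factors uniquely through
$\psi$. This is \cite[Theorem 6.17]{H}.
\end{remark}

\begin{remark}
Two known refinements come out of the same proof. The ropes used in Section~3 grow by
one strand at a time, so the one-branched moves of \cite{TY} suffice in the
condition 3. Lemma~\ref{relation} and \eqref{zero} still hold if all strands of an
inserted braid are required to point upwards, so this may be required in the
condition 2, as in \cite{S}.
\end{remark}

\begin{thebibliography}{CDM}

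\bibitem[B]{B} J.\,S. Birman, \emph{New points of view in knot theory},
Bull. Amer. Math. Soc. 28 (1993) 253--287.

\bibitem[CDM]{CDM} S. Chmutov, S. Duzhin, J. Mostovoy, \emph{Introduction to
Vassiliev knot invariants}, Cambridge University Press (2012).

\bibitem[FR]{FR} M. Falk, R. Randell, \emph{The lower central series of a fiber-type
arrangement}, Invent. Math. 82 (1985) 77--88.

\bibitem[G1]{G1} M. Goussarov, \emph{On $n$--equivalence of knots and invariants of
finite degree}, in: Topology of manifolds and varieties, Adv. Soviet Math. 18 (1994)
173--192.

\bibitem[G2]{G2} M. Goussarov, \emph{Variations of knotted graphs. The geometric
technique of $n$--equivalence}, St. Petersburg Math. J. 12 (2001) 569--604.

\bibitem[H]{H} K. Habiro, \emph{Claspers and finite type invariants of links},
Geom. Topol. 4 (2000) 1--83.

\bibitem[H2]{H2} K. Habiro, \emph{Brunnian links, claspers and Goussarov--Vassiliev
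finite type invariants}, arXiv:math/0510460.

\bibitem[HK]{HK} B. Host, B. Kra, \emph{Nonconventional ergodic averages and
nilmanifolds}, Ann. of Math. 161 (2005) 397--488.

\bibitem[MY]{MY} H.\,A. Miyazawa, A. Yasuhara, \emph{Classification of $n$--component
Brunnian links up to $C_n$--move}, arXiv:math/0412490.

\bibitem[MS]{MS} J. Mostovoy, T. Stanford, \emph{On a map from pure braids to knots},
arXiv:math/9907088.

\bibitem[O]{O} Y. Ohyama, \emph{Vassiliev invariants and similarity of knots},
Proc. Amer. Math. Soc. 123 (1995) 287--291.

\bibitem[S]{S} T. Stanford, \emph{Vassiliev invariants and knots modulo pure braid
subgroups}, arXiv:math/9805092.

\bibitem[TY]{TY} K. Taniyama, A. Yasuhara, \emph{Band description of knots and
Vassiliev invariants}, Math. Proc. Cambridge Philos. Soc. 133 (2002) 325--343.

\bibitem[Y]{Y} A. Yasuhara, \emph{Brunnian local moves of knots and Vassiliev
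invariants}, arXiv:math/0412489.

\end{thebibliography}

\end{document}
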